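\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,textwidth=16.3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pl}{\partial}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\We}{W^{\mathrm{el}}}
\newcommand{\Wc}{W^{\mathrm{cpl}}}
\newcommand{\Wi}{W^{\mathrm{in}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Positive temperature for all weak solutions]{Positive temperature for all weak solutions in nonlinear thermoviscoelasticity and optimal lower bounds}
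\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B50, 35K59, 35Q74, 74A15, 74D10}
\keywords{Thermoviscoelasticity, large strains, third law of thermodynamics, strong minimum principle.}

\begin{abstract}
The third law of thermodynamics forbids cooling a body to absolute zero. For the quasi-static Kelvin-Voigt model at large strains, Badal, Friedrich, Kru\v{z}\'ik, and Machill constructed one weak solution whose temperature stays above a decaying exponential. They left open whether all weak solutions have positive temperature. We prove this under weaker hypotheses: once any heat is present, the temperature of every weak solution is locally bounded away from zero inside the body. For $C^{1,1}$ domains and isotropic conduction, the bound extends to the boundary. We then turn to the solutions produced by the time-discrete scheme. On Lipschitz domains, and under the assumptions of the existence theory alone, we obtain lower bounds with the optimal dependence on time. In particular, the temperature of an insulated body with bounded strains is bounded from below uniformly in time.
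\end{abstract}

\maketitle

\section{Introduction}

In the Kelvin-Voigt rheology, the stress in a solid is the sum of an elastic part, determined by the strain, and a viscous part, driven by the strain rate. At large strains both parts have to be frame indifferent, which forces the viscous stress to depend on the deformation gradient as well \cite{Antman}. Viscosity heats the body, whereas the thermomechanical coupling may heat or cool it. In a physically meaningful model, this cooling should never reach absolute zero. We study this property for the model of {\sc Mielke and Roub\'i\v{c}ek} \cite{MR}.

Let us first recall what is known about existence. The analysis of nonlinear thermoviscoelasticity goes back to the one-dimensional work of {\sc Dafermos} \cite{Dafermos}. In higher dimensions, frame-indifferent models have been treated for nonsimple materials, whose energy controls the second deformation gradient in $L^p$ for some $p>d$. Weak solutions were constructed in \cite{MR}, and the approximation scheme was refined in \cite{BFK,BFHKM}. As the heat source is merely integrable, the temperature $\theta$ of a weak solution is only required to be nonnegative and to have an integrable gradient. Uniqueness is not known.

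Positivity of the temperature was first studied at small strains, see {\sc Colli and Sprekels} \cite{CS}. In that setting, {\sc Winkler} \cite{Winkler} recently constructed generalized solutions with almost everywhere positive temperature and studied their stabilization. {\sc Fricke} \cite{Fricke} showed that these solutions satisfy $\theta\ge c(\tau,T)>0$ for $0<\tau<t<T$. Both works concern smooth insulated domains and a constant conductivity, and they allow for degenerate heat capacities, which we do not consider.

For the large-strain model, the result closest to ours is due to {\sc Badal, Friedrich, Kru\v{z}\'ik, and Machill} \cite[Theorem~2.2]{BFKM}. It provides \emph{one} weak solution with $\theta\ge C^{-1}e^{-Ct}$. It requires $p\ge 2d$, bounds on third derivatives of the free energy down to zero temperature, and positive lower bounds on the initial and the external temperature. The solution is a limit of regularized ones, and the authors point out that their argument does not decide whether every weak solution is strictly positive.

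Our first result, Theorem~\ref{thm:all}, answers this question. Under hypotheses weaker than those of \cite{BFKM}, the temperature of \emph{every} weak solution is locally bounded away from zero inside the body, unless it has vanished identically up to that time. If the boundary is $C^{1,1}$ and the conduction is isotropic, this holds up to the boundary, and every weak solution can be compared with the ordinary differential equation $\lambda'=-C\lambda^2$.

Our second result, Theorem~\ref{thm:opt}, concerns weak solutions which obey a renormalized form of the second law. All limits of the scheme in \cite{BFK} do so. Here we allow any $p>d$, any Lipschitz domain, and anisotropic conduction, and we drop all the additional assumptions of \cite{BFKM}. Any nonzero initial temperature becomes uniformly positive at once. For a given bound on the strains, the exponential rate turns out to be due to cooling through the boundary alone: it is optimal for a cold environment, and there is no decay at all for an insulated body or a warm environment.

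The two theorems leave the following cases open. For weak solutions that are not known to satisfy the second law, we obtain no uniform bound near a boundary that is merely Lipschitz, or near any boundary if the anisotropy of the conductivity varies with the temperature. For such solutions we also need $p\ge d+1$ and a heat capacity that is continuous at zero temperature. We do not address the linearization carried out in the second part of \cite{BFKM}.

We explain the idea behind the first result for the model problem $\pl_t z-\diver(\mathbb K(z)\nabla z)\ge0$, where $z\ge0$ and $\nabla z\in L^1$. Functions of $z$ are not admissible test functions. This is a real obstruction, since for bounded measurable coefficients the maximum principle fails in $W^{1,1}$ \cite{Serrin}. We write instead
\begin{equation}\label{toy}
\pl_t z-\diver\diver A(z)\ge0,\qquad A(z)=\int_0^z\mathbb K(s)\di s .
\end{equation}
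For linear equations of this form, Harnack inequalities are known if the coefficients have Dini mean oscillation \cite{DKL,GK}, and they can fail for continuous coefficients \cite{Bauman}. Our coefficient $A(z)/z$ is only measurable in $(t,x)$, so the nonlinear structure has to be used. Let $z_r(P)$ be the mean of $z$ over the parabolic cylinder with center $P$ and radius $r$, and suppose that $\inf z=0$. Up to a localization, we minimize
\[
\log z_r(P)+\eps r^{-\beta}-r^{\beta}
\]
over $P$ and $r$, where $\beta>0$ is small. As $\eps\to0$, the minimizers are cylinders on which $z$ is small on average. There, a reverse H\"older inequality shows that the high values of $z$ are negligible, so that \eqref{toy} is close to a heat equation. A blow-up then yields a supersolution of the heat equation whose mean over the unit cylinder is zero, while all its means over cylinders of twice the size exceed a positive constant. This is impossible.

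The paper is organized as follows. Section~\ref{sec:model} contains the model and the main results. In Section~\ref{sec:adm}, we construct solutions satisfying the second law. Section~\ref{sec:min} establishes a strong minimum principle for inequalities like \eqref{toy}, which we apply to the temperature in Section~\ref{sec:pos}. The optimal bounds are derived in Section~\ref{sec:opt}.

\section{The model and main results}\label{sec:model}

\subsection*{Notation}
Let $d\ge2$, $\R_+=[0,\infty)$, and $I=[0,T]$. We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $a_\pm=(\pm a)\vee0$. A subscript $+$ on a function space denotes its nonnegative elements. The set of matrices with positive determinant is $GL^+(d)$. Inequalities between functions hold almost everywhere. We omit the Lebesgue and surface measures from integrals. The constants $c,C>0$ may change from line to line.

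\subsection{Modeling assumptions}\label{sec:setting}
We use the setting of \cite[Section~2.1]{BFKM}, but with any $p>d$, as in \cite{BFK}. Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain. Its boundary $\Gamma$ is split into $\Gamma_D$ and $\Gamma_N$, where $\Gamma_D$ has positive measure and a Lipschitz boundary in $\Gamma$. We set
\[
\mathcal Y_{\id}=\{y\in W^{2,p}(\Omega;\R^d)\colon y=\id\text{ on }\Gamma_D,\ \det\nabla y>0\text{ in }\Omega\}
\]
and fix constants $0<c_0<C_0$.

\subsection*{Energies}
The mechanical energy is $\mathcal M(y)=\int_\Omega\We(\nabla y)+H(\nabla^2y)$, and the free energy density is $W(F,\theta)=\We(F)+\Wc(F,\theta)$. The potentials $\We$, $H$, and $\Wc$ are invariant under rotations acting from the left, and satisfy:
\begin{enumerate}
\item[(W)] $\We\colon GL^+(d)\to\R_+$ is $C^2$, it is $C^3$ near $SO(d)$, and $\We(F)\ge c_0(|F|^2+\det(F)^{-q_{\rm el}})-C_0$ for some $q_{\rm el}\ge\frac{pd}{p-d}$;
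\item[(H)] $H$ is convex and $C^1$, with $c_0|G|^p\le H(G)\le C_0(1+|G|^p)$ and $|\pl_GH(G)|\le C_0|G|^{p-1}$;
\item[(C.1)] $\Wc$ is continuous on $GL^+(d)\times\R_+$, it is $C^3$ for $\theta>0$, and $\Wc(F,0)=0$;
\item[(C.2)] $|\Wc(F,\theta)-\Wc(\tilde F,\theta)|\le C_0(1+|F|+|\tilde F|)|F-\tilde F|$;
\item[(C.3)] $|\pl_F^2\Wc|\le C_0$, $|\pl_{F\theta}\Wc|\le C_0\frac{1+|F|}{\theta\vee1}$, and $c_0\le-\theta\pl_\theta^2\Wc\le C_0$ for $\theta>0$.
\end{enumerate}
The thermal internal energy and the heat capacity are
\[
\Wi=\Wc-\theta\pl_\theta\Wc,\qquad c_V=\pl_\theta\Wi=-\theta\pl_\theta^2\Wc\in[c_0,C_0].
\]
Both $\Wi$ and $\pl_F\Wc$ extend continuously by zero to $\theta=0$. In particular, $c_0\theta\le\Wi\le C_0\theta$.

\subsection*{Dissipation and heat conduction}
With $\dot C=\dot F^TF+F^T\dot F$, we assume:
\begin{enumerate}
\item[(D)] the dissipation rate is $\xi(F,\dot F,\theta)=2R(F,\dot F,\theta)=\dot C:D(F^TF,\theta)\dot C$, where $D$ is continuous, $D_{ijkl}=D_{jikl}=D_{klij}$, and $c_0|\dot C|^2\le\xi\le C_0|\dot C|^2$;
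\item[(K)] the conductivity is $\K(F,\theta)=\det(F)F^{-1}\mathbb K(\theta)F^{-T}$, where $\mathbb K\colon\R_+\to\R^{d\times d}_{\rm sym}$ is continuous and has eigenvalues in $[c_0,C_0]$.
\end{enumerate}

\subsection*{Equations of nonlinear thermoviscoelasticity}
The data are loads $f\in W^{1,1}(I;L^2(\Omega;\R^d))$ and $g\in W^{1,1}(I;L^2(\Gamma_N;\R^d))$, an external temperature $\theta_\flat\in L^2_+(I\times\Gamma)$, a heat-transfer coefficient $\kappa\ge0$, and initial values $\theta_0\in L^2_+(\Omega)$ and $y_0\in\mathcal Y_{\id}$ with $\mathcal M(y_0)<\infty$. We abbreviate $F=\nabla y$, $\dot F=\pl_t\nabla y$, and $w=\Wi(F,\theta)$. The system reads
\begin{align*}
-\diver\big(\pl_FW+\pl_{\dot F}R-\diver\pl_GH(\nabla^2y)\big)&=f,\\
c_V\,\pl_t\theta-\diver(\K\nabla\theta)&=\xi+\theta\,\pl_{F\theta}\Wc:\dot F,
\end{align*}
with $\K\nabla\theta\cdot\nu=\kappa(\theta_\flat-\theta)$ on $\Gamma$, where $\nu$ is the outer normal. The mechanical boundary conditions are encoded in the following definition. All assumptions made so far are in force throughout.

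\subsection{Positivity for all weak solutions}

\begin{definition}[Weak solution, {\cite[Definition~2.1]{BFKM}}]\label{def:weak}
A \emph{weak solution} is a pair of functions $y\in L^\infty(I;\mathcal Y_{\id})\cap H^1(I;H^1(\Omega;\R^d))$ and $\theta\in L^1(I;W^{1,1}(\Omega))$ such that $y(0)=y_0$, $\inf\det\nabla y>0$, $\theta\ge0$,
\[
\int_I\int_\Omega\pl_GH(\nabla^2y)\cdot\nabla^2\phi+(\pl_FW+\pl_{\dot F}R):\nabla\phi=\int_I\int_\Omega f\cdot\phi+\int_I\int_{\Gamma_N}g\cdot\phi
\]
for all $\phi\in C^\infty(I\times\overline\Omega;\R^d)$ vanishing on $I\times\Gamma_D$, and
\begin{equation}\label{heat}
\int_I\int_\Omega\K\nabla\theta\cdot\nabla\vphi-(\xi+\pl_F\Wc:\dot F)\vphi-w\,\pl_t\vphi
=\kappa\int_I\int_\Gamma(\theta_\flat-\theta)\vphi+\int_\Omega\Wi(\nabla y_0,\theta_0)\vphi(0)
\end{equation}
for all $\vphi\in C^\infty(I\times\overline\Omega)$ with $\vphi(T)=0$.
\end{definition}

The condition on the determinant spells out how we read $y\in L^\infty(I;\mathcal Y_{\id})$. By \cite{HK}, it is equivalent to the boundedness of $\mathcal M(y(t))$. To a weak solution we associate the numbers
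\begin{equation}\label{M}
M=\sup_{I\times\Omega}\big(|F|+|F^{-1}|\big),\qquad t_0=\sup\{t\in I\colon\theta=0\text{ in }(0,t)\times\Omega\}.
\end{equation}
The case $t_0>0$ is degenerate. Indeed, \eqref{heat} with $\vphi\ge0$ supported in $\{t<t_0\}$ then gives $\theta_0=0$, as well as $\kappa\theta_\flat=0$ and $\xi=0$ up to time $t_0$. In particular, $t_0=0$ whenever $\theta_0\not\equiv0$.

\begin{theorem}[Positivity for all weak solutions]\label{thm:all}
Suppose that $p\ge d+1$ and that $c_V$ extends continuously to $GL^+(d)\times\R_+$. Then every weak solution $(y,\theta)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The temperature is bounded away from zero on each compact subset of $(t_0,T)\times\Omega$.
\item Let $\Gamma$ be of class $C^{1,1}$, and let $\mathbb K(\theta)=\mathsf k(\theta)\mathbb K_0$ with a scalar function $\mathsf k$ and a constant matrix $\mathbb K_0$. Then \textup{(i)} holds for compact subsets of $(t_0,T)\times\overline\Omega$.
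\item In the situation of \textup{(ii)}, there is $C_*=C_*(M,c_0,C_0,d)>0$ such that $\theta\ge\lambda$ in $I\times\Omega$ for every positive $\lambda\in C^1(I)$ with
\[
\lambda'\le-C_*\lambda^2,\qquad\lambda(0)\le\theta_0,\qquad\kappa\lambda\le\kappa\theta_\flat .
\]
\end{enumerate}
\end{theorem}

The two hypotheses in the first sentence are implied by those of \cite[Theorem~2.2]{BFKM}, where $p\ge2d$ and $\Wi$ is $C^3$ up to $\theta=0$. The condition on $\mathbb K$ in (ii) is automatic if the heat flux is frame indifferent, since $\K(QF,\theta)=\K(F,\theta)$ for all $Q\in SO(d)$ forces $\mathbb K(\theta)$ to be a multiple of $\Id$.

Let $\theta_0\ge\lambda_0>0$. For the external temperatures admitted in \cite{BFKM}, part (iii) with $\lambda=\lambda_0e^{-Ct}$ extends the exponential bound to all weak solutions. For $\kappa=0$ or $\theta_\flat\ge\lambda_0$, it gives the better bound $\theta\ge\lambda_0/(1+C_*\lambda_0t)$.

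\subsection{Optimal lower bounds}
We call $\eta\colon\R_+\to\R_+$ a \emph{weight} if it is Lipschitz, nonincreasing, and compactly supported. For a weight $\eta$, let
\[
U_\eta(F,\theta)=\int_\theta^\infty\eta(\sigma)c_V(F,\sigma)\di\sigma,\qquad
\Pi_\eta(F,\theta)=\int_\theta^\infty(\sigma\eta(\sigma))'\,\pl_{F\theta}\Wc(F,\sigma)\di\sigma .
\]
An integration by parts gives
\begin{equation}\label{dU}
\pl_FU_\eta=\Pi_\eta+\theta\eta(\theta)\,\pl_{F\theta}\Wc .
\end{equation}
Thus no third derivatives of $\Wc$ appear when the heat equation is formally multiplied by $\eta(\theta)$. For smooth solutions, this multiplication gives equality in \eqref{adm} below.

\begin{definition}[Admissible solution]
A weak solution is \emph{admissible} if there is a set $\cT\subset I$ of full measure with $0\in\cT$ such that the following holds, where $\theta(0)=\theta_0$. For all weights $\eta$ and all $s<t$ in $\cT$,
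\begin{equation}\label{adm}
\Big[\int_\Omega U_\eta(F,\theta)\Big]_s^t+\int_s^t\!\!\int_\Omega\big(|\eta'(\theta)|\K\nabla\theta\cdot\nabla\theta+\eta(\theta)\xi\big)
\le\int_s^t\!\!\int_\Omega\Pi_\eta:\dot F+\kappa\int_s^t\!\!\int_\Gamma\eta(\theta)(\theta-\theta_\flat).
\end{equation}
\end{definition}

The limiting case $\eta(\theta)=1/\theta$ is the Clausius-Duhem inequality. Renormalized inequalities of this kind are familiar from \cite{Feireisl}, and they are part of the solution concept in \cite{Winkler}.

\begin{theorem}[Optimal lower bounds]\label{thm:opt}
Under the assumptions of Subsection~\ref{sec:setting} alone, admissible solutions exist, and each of them has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\essinf_{(t,T)\times\Omega}\theta>0$ for every $t\in(t_0,T)$.
\item If $\theta_0\not\equiv0$ and $\tau>0$, then $\theta(t)\ge c(\tau,\theta_0)e^{-Ct}$ in $\Omega$ for a.e.\ $t\in(\tau,T)$. If $\essinf\theta_0>0$, one may take $\tau=0$.
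\item If $\kappa=0$, then \textup{(b)} holds with $C=0$.
\item Let $\kappa>0$, $k\in(0,1]$, and $\delta>0$. If $\theta_\flat\ge k$ on a subset of $(s,s+1)\times\Gamma\subset I\times\Gamma$ of measure at least $\delta$, then $\theta\ge c(\delta)k$ in $((s+2,s+3)\cap I)\times\Omega$.
\end{enumerate}
Apart from the indicated arguments, the constants depend only on $M$, $\Omega$, $\kappa$, $c_0$, and $C_0$, and not on $T$.
\end{theorem}

Part (b) contains \cite[Theorem~2.2]{BFKM}. By (b) and (d), the bound is also uniform in time if $\kappa>0$ and $\essinf\theta_\flat>0$. In general, $M$ may grow with $T$. If $\kappa=0$ and the loads do not depend on time, the conservation of the total energy \cite[(2.21)]{MR} and \cite{HK} bound $M$ independently of $T$.

\subsection*{Example}
The dependence on $t$ and $k$ in Theorem~\ref{thm:opt} cannot be improved. Let $\Wc=\theta(1-\log\theta)$, $\mathbb K=\Id$, $\pl_F\We(\Id)=0$, and $f=g=0$. Then $y=\id$, together with the solution of the linear heat equation, is an admissible solution. For $\kappa>0$ and $\theta_\flat=0$, the first Robin eigenfunction decays exponentially, as in (b). Constant temperatures show that (c) and (d) are sharp.

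\section{Admissible solutions}\label{sec:adm}

We recall what we need about the staggered scheme of \cite[Theorem~2.3]{BFK}; see \cite{BFKM,BFHKM} for its use with square integrable $\theta_\flat$. For a small step size $\tau$, it starts from $(y^0,\theta^0)=(y_0,\theta_0)$ and produces $y^j\in\mathcal Y_{\id}$ and $\theta^j\in H^1_+(\Omega)$, with $\mathcal M(y^j)$ bounded uniformly. Write $F^j=\nabla y^j$, $\dot F^j=(F^j-F^{j-1})/\tau$, and $w^j=\Wi(F^j,\theta^j)$. Let $\theta_\flat^j$ be the mean of $\theta_\flat$ over the $j$-th time step. The minimality of $\theta^j$ in the thermal step gives, for all $\vphi\in H^1_+(\Omega)$,
\begin{multline}\label{scheme}
\int_\Omega\frac{w^j-w^{j-1}}\tau\vphi+\K(F^{j-1},\theta^{j-1})\nabla\theta^j\cdot\nabla\vphi+\kappa\int_\Gamma(\theta^j-\theta^j_\flat)\vphi\\
\ge\int_\Omega\big(\xi(F^{j-1},\dot F^j,\theta^{j-1})+\pl_F\Wc(F^{j-1},\theta^{j-1}):\dot F^j\big)\vphi .
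\end{multline}
Along a sequence $\tau\to0$, the interpolants converge to a weak solution $(y,\theta)$ in the following sense. Those of $(y^j)$ converge in $L^\infty(I;W^{1,\infty})$, and the piecewise affine one also converges weakly in $H^1(I;H^1)$. The piecewise constant interpolants of $(\theta^j)$ and $(\theta^{j-1})$ converge in $L^1(I\times\Omega)$. The former, denoted by $\bar\theta_\tau$, is bounded in $L^r(I;W^{1,r}(\Omega))$ for some $r>1$.

\begin{proposition}[Existence of admissible solutions]\label{prop:exist}
Every such limit $(y,\theta)$ is admissible.
\end{proposition}

\begin{proof}
\emph{Step 1 (Discrete inequality):} Given a weight $\eta$, define $V$ by $V(F,\Wi(F,\theta))=U_\eta(F,\theta)$. By \eqref{dU},
\[
\pl_wV=-\eta(\theta),\qquad\pl_FV=\Pi_\eta+\eta(\theta)\pl_F\Wc .
\]
Hence $V$ is convex in $w$. The functions $V$ and $\pl_FV$ are continuous, and they are bounded for $F$ in compact sets. For small $\tau$, all segments $[F^{j-1},F^j]$ lie in a fixed compact subset of $GL^+(d)$. Let $Z^j$ be the mean of $\pl_FV(\cdot,w^{j-1})$ over this segment. By convexity,
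\[
V(F^j,w^j)-V(F^{j-1},w^{j-1})\le-\eta(\theta^j)(w^j-w^{j-1})+\tau Z^j:\dot F^j .
\]
We integrate and use \eqref{scheme} with $\vphi=\eta(\theta^j)$. With $\K$, $\xi$, and $\pl_F\Wc$ evaluated as in \eqref{scheme}, we obtain
\begin{multline}\label{disc}
\frac1\tau\int_\Omega\big(U_\eta(F^j,\theta^j)-U_\eta(F^{j-1},\theta^{j-1})\big)+\int_\Omega\big(|\eta'(\theta^j)|\K\nabla\theta^j\cdot\nabla\theta^j+\eta(\theta^j)\xi\big)\\
\le\int_\Omega\big(Z^j-\eta(\theta^j)\pl_F\Wc\big):\dot F^j+\kappa\int_\Gamma\eta(\theta^j)(\theta^j-\theta_\flat^j).
\end{multline}

\emph{Step 2 (Limit passage):} Along a subsequence, $\bar\theta_\tau(t)\to\theta(t)$ in $L^1(\Omega)$ for all $t$ in a set $\cT\ni0$ of full measure, which does not depend on $\eta$. We multiply \eqref{disc} by $\tau$ and sum over the steps between $s,t\in\cT$. The terms with $U_\eta$ converge by dominated convergence.

The factor in front of $\dot F^j$ converges to $\Pi_\eta$ boundedly and in measure, and the strain rates converge weakly in $L^2$. Since the trace operator $W^{1,r}(\Omega)\to L^1(\Gamma)$ is compact, Ehrling's lemma gives $\bar\theta_\tau\to\theta$ in $L^1(I\times\Gamma)$. As $\eta(\theta)$ and $\theta\eta(\theta)$ are bounded, the right-hand side converges to that of \eqref{adm}.

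Finally, let $\Theta(\theta)=\int_0^\theta|\eta'|^{1/2}$. The two remaining terms are nonnegative quadratic forms in $\nabla\Theta(\bar\theta_\tau)$ and in the strain rate. Their coefficients converge boundedly and in measure, and \eqref{disc} bounds $\nabla\Theta(\bar\theta_\tau)$ in $L^2$. Weak lower semicontinuity now yields \eqref{adm}.
\end{proof}

\section{A strong minimum principle}\label{sec:min}

This section is independent of the mechanical model and has its own notation. For $P=(t,x)\in\R^{1+d}$, let $|P|=|t|^{1/2}\vee|x|$ and $Q_r(P)=\{P'\colon|P'-P|<r\}$. These cylinders extend into the future as well as into the past. Cylinders written without a center in one formula are concentric, and $Q_1$, $Q_2$, $Q_L$ are centered at the origin. We set
\[
v_r(P)=\fint_{Q_r(P)}v,\qquad\|v\|_{q,Q}=\Big(\fint_Q|v|^q\Big)^{1/q}.
\]
Let $\mathcal S_\Lambda$ be the set of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. Let $\cO\subset\R^{1+d}$ be open, $p\ge d+1$, and $0<\gamma\le1-d/p$. We assume:
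\begin{enumerate}
\item[(S.1)] $A\colon\cO\times\R_+\to\R^{d\times d}$ satisfies $A(P,0)=0$, and $\pl_zA$ is continuous on $\cO\times\R_+$ with values in $\mathcal S_\Lambda$;
\item[(S.2)] $|A(t,x,z)-A(t,x',z)|\le\Lambda|x-x'|^\gamma z$;
\item[(S.3)] $h=h_0+\Lambda|x_d|^{\gamma-1}$, where $h_0\ge0$ is bounded in $L^p$ with respect to $x$, uniformly in $t$.
\end{enumerate}
The singular part of $h$ will come from a reflection at the boundary. A function $z\ge0$ is called a \emph{supersolution} if $z,hz\in L^1_{\rm loc}(\cO)$ and if, for some vector field $b$ with $|b|\le hz$,
\begin{equation}\label{super}
\pl_tz-\diver\diver A(\cdot,z)+\diver b+hz\ge0\quad\text{in }\mathcal D'(\cO).
\end{equation}

\begin{theorem}[Strong minimum principle]\label{thm:min}
Let $z$ be a supersolution.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\cO$ be the product of an interval and a connected open set. If $z=0$ near a point $(t_1,x_1)\in\cO$, then $z=0$ in $\cO\cap\{t<t_1\}$.
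\item If there is no nonempty open set on which $z=0$, then $z$ is bounded away from zero on compact subsets of $\cO$.
\end{enumerate}
\end{theorem}

The proof uses four lemmas. We fix exponents $q$ and $q_0$ with $1<q<\frac{d+2}{d+1}<q_0=\frac{d+1}d$. The first lemma is a parabolic analog, with a drift, of an inequality by {\sc Fabes and Stroock} \cite{FS}.

\begin{lemma}[Reverse H\"older inequality]\label{lem:RH}
There are $r_0,C>0$ such that every supersolution satisfies
\[
\|z\|_{q_0,Q_r}+r^{1-\gamma}\fint_{Q_r}hz\le C\fint_{Q_{2r}}z\qquad\text{whenever }Q_{2r}\Subset\cO\text{ and }r\le r_0 .
\]
\end{lemma}

\begin{lemma}[Control of the past]\label{lem:past}
Let $R\ge2$, $\tau\in(0,1]$, and $D=(-(R+1)^2,1)\times B_{R+1}$. There are $\eps_0,C>0$, depending only on $R$, $\tau$, $\Lambda$, and $d$, with the following property. Let $a$ be measurable with values in $\mathcal S_\Lambda$, and let the integrable functions $v$, $E$, $b$, $e$ satisfy
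\begin{equation}\label{lin}
\pl_tv-\diver\diver(av+E)+\diver b+e\ge0
\end{equation}
in a neighborhood of $\overline D$. Suppose that, for some $K\ge0$ and all $Q_{8\rho}\subset D$,
\[
\fint_{Q_\rho}\big(v_-+|E|+\rho|b|+\rho^2|e|\big)\le\eps_0\fint_{Q_{8\rho}}|v|+K\rho^{-1}.
\]
Then $\int_{(-R^2,1-\tau)\times B_R}|v|\le C\big(\int_{Q_1}|v|+K\big)$.
\end{lemma}

\begin{lemma}[Constant coefficients]\label{lem:CZ}
Let $a_0\in\mathcal S_\Lambda$. There are $C>0$ and a function $\varpi$ with $\varpi(0+)=0$ such that the following holds. If $\pl_tv-\diver\diver(a_0v+G)+\diver b+e\ge0$ in $Q_2$ and $Y=\int_{Q_2}(|v|+|b|+|e|)$, then for $0<\sigma\le\frac12$
\[
\|v\|_{q,Q_1}\le C\big(Y+\|G\|_{q,Q_2}\big),\qquad\|v-v_\sigma\|_{q,Q_1}\le\varpi(\sigma)Y+C\|G\|_{q,Q_2}.
\]
\end{lemma}

The last lemma is a version of the absorption argument in \cite{Simon}.

\begin{lemma}[Absorption]\label{lem:abs}
Let $\Theta\ge0$ be defined on the cylinders contained in $Q_{2r}$, with $\rho^{d+2}\Theta(Q_\rho)$ bounded. Suppose that $\Theta(Q_\rho)\le C_1\sum_j\Theta(Q_{\rho/8}(P_j))$ whenever the cylinders on the right cover $Q_\rho$. Suppose further that $f\ge0$ and
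\[
\Theta(Q_\rho(P))\le f_{4\rho}(P)+\eps\,\Theta(Q_{4\rho}(P))\qquad\text{whenever }Q_{8\rho}(P)\subset Q_{2r}.
\]
If $\eps$ is small in terms of $C_1$ and $d$, then $\Theta(Q_r)\le C(C_1,d)\fint_{Q_{2r}}f$.
\end{lemma}

We also use the following consequence of Fubini's theorem. Let $D$ be bounded and open, and let $\delta(P)$ be the parabolic distance from $P$ to the complement of $D$. Let $\omega>0$ be such that $\omega(P')$ and $\omega(P)$ are comparable for $|P'-P|\le\delta(P)/2$. Then all $f\ge0$ satisfy
\begin{equation}\label{whitney}
c\int_Df\omega\le\int_Df_{\delta(P)/16}(P)\,\omega(P)\di P,\qquad\int_Df_{\delta(P)/2}(P)\,\omega(P)\di P\le C\int_Df\omega .
\end{equation}
The lemmas are proved in Subsection~\ref{sec:lemmas}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
\emph{Step 1 (Lower bounds for averages):} We rescale $z$ around $(t,x)$ by a factor $r$ and apply Lemma~\ref{lem:past} with $a=A(\cdot,z)/z$, $E=0$, $K=0$, $R=4$, and $\tau=1$. Here $a=\Id$ where $z=0$. By Lemma~\ref{lem:RH}, the hypothesis holds if $Q_{6r}(t,x)\Subset\cO$ and $r$ is smaller than some $r_1>0$. Hence
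\begin{equation}\label{spread}
z_{2r}(t-s,x')\le Cz_r(t,x)\qquad\text{for }4r^2\le s\le12r^2,\ |x'-x|\le2r .
\end{equation}
In particular, $z_r(t,x)=0$ implies $z_r(t-s,x')=0$. A fixed time span contains of the order of $r^{-2}$ such steps, and each may move by $2r$ in space. For small $r$, we can therefore reach any earlier point of the product domain from $(t_1,x_1)$. This proves (a).

For (b), fix $P_0\in\cO$ and a small $R>0$ with $Q_{20R}(P_0)\Subset\cO$. By assumption, all averages of $z$ are positive. They depend continuously on the center and the radius. Iterating \eqref{spread} with $x'=x$ and $s=4r^2$ until the radius lies in $[R,2R)$, we find $c>0$ and $N\ge1$ with
\begin{equation}\label{poly}
z_r(P)\ge c\,r^{N-1}\qquad\text{for }P\in Q_R(P_0),\ r\le R .
\end{equation}
We suppose that $\essinf_{Q_{R/2}(P_0)}z=0$ and derive a contradiction.

\emph{Step 2 (Choice of a point and a scale):} Let $\beta=\gamma/2$ and $\mathsf d(P)=R-|P-P_0|$. For $P\in Q_R(P_0)$, $0<r\le\mathsf d(P)$, and $s=r/\mathsf d(P)$, we define
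\[
\mathcal F_n(P,r)=\log z_r(P)-N\log\mathsf d(P)+\tfrac1ns^{-\beta}-s^\beta .
\]
By \eqref{poly},
\begin{equation}\label{coerc}
\mathcal F_n\ge(N-1)\log s-\log\mathsf d(P)+\tfrac1ns^{-\beta}-C .
\end{equation}
Thus $\mathcal F_n$ has a minimizer $(P_n,r)$. We write $P_n=(t_n,x_n)$, and we drop the index $n$ from $r$, $s$, and the quantities
\[
m=z_r(P_n),\qquad\mu=\tfrac1ns^{-\beta}+s^\beta .
\]
As $z$ has arbitrarily small averages centered in $Q_{R/2}(P_0)$, we have $\min\mathcal F_n\to-\infty$. Hence $s\to0$ by \eqref{coerc}, and $\log m+\frac1ns^{-\beta}\to-\infty$. Consequently,
\begin{equation}\label{small}
r\to0,\qquad m(1+\mu)\to0,\qquad(s+r^\gamma)/\mu\to0 .
\end{equation}
We may assume that $P_n\to P_*\in\cO$. We set $a_0=\pl_zA(P_*,0)$ and
\[
\tilde z(t,x)=z(t_n+r^2t,x_n+rx),\qquad v=v^n=\frac{\tilde z-m}{m\mu}.
\]
From now on, all cylinders lie in $Q_L$, where $L$ is arbitrary but fixed, and $n$ is large in terms of $L$. The symbol $o(1)$ refers to $n\to\infty$ and is uniform over these cylinders.

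On the rescaled $Q_L$, the function $\mathsf d$ varies by a factor $1+O(s)$. Let $\alpha=s^{-\beta}/(n\mu)\in[0,1]$. The minimality, \eqref{small}, and $X-1\ge\log X$ give
\[
v_\rho(P)\ge\alpha(1-\rho^{-\beta})+(1-\alpha)(\rho^\beta-1)-o(1)(1+\rho^{-\beta}).
\]
With $c_\beta=1-2^{-\beta}>0$, we therefore have
\begin{equation}\label{avg}
v_1(0)=0,\qquad v_\rho(P)\ge-2\rho^{-\beta},\qquad v_2(P)\ge c_\beta-o(1).
\end{equation}

\emph{Step 3 (The rescaled inequality):} Denote the rescaled coefficient again by $A$, and set
\[
a=\int_0^1\pl_zA\big(P,m+\sigma(\tilde z-m)\big)\di\sigma\in\mathcal S_\Lambda,\qquad E=\frac{A(t,x,m)-A(t,0,m)}{m\mu}.
\]
Since $A(t,0,m)$ does not depend on $x$, the function $v$ satisfies \eqref{lin}. The terms $b$ and $e$ there are the rescalings of $rb/(m\mu)$ and $r^2hz/(m\mu)$. Note that $\tilde z/(m\mu)\le\mu^{-1}+|v|$. By (S.2), Lemma~\ref{lem:RH}, and \eqref{small},
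\begin{equation}\label{err}
\|E\|_{L^\infty(Q_L)}=o(1),\qquad\fint_{Q_\rho}\big(\rho|b|+\rho^2|e|\big)\le o(1)\Big(1+\fint_{Q_{2\rho}}|v|\Big).
\end{equation}

Let $\ell=(m(1+\mu))^{1/2}$, so that $\ell\to0$ and $m/\ell\to0$. We call $Q_\rho$ \emph{cold} if $\fint_{Q_{4\rho}}\tilde z\le\ell$, and \emph{hot} otherwise. We claim that $G=(a-a_0)v+E$ satisfies
\begin{equation}\label{cold}
\|G\|_{q,Q_{2\rho}}\le o(1)\big(1+\|v\|_{q,Q_{4\rho}}\big)\qquad\text{if $Q_\rho$ is cold.}
\end{equation}
On $\{\tilde z\le\sqrt\ell\}$ we have $|a-a_0|=o(1)$ by (S.1). On the set $S=Q_{2\rho}\cap\{\tilde z>\sqrt\ell\}$ we have $|a-a_0||\tilde z-m|\le C\tilde z$, and we use a stopping-time argument.

Put $\ell'=2\cdot20^{d+2}\ell<\sqrt\ell$. Since $Q_\rho$ is cold, $\tilde z_{\rho'}(P)<\ell'$ for $P\in Q_{2\rho}$ and $\rho/5\le\rho'\le2\rho$. Thus a.e.\ $P\in S$ has a largest radius $\rho_P<\rho/5$ with $\tilde z_{\rho_P}(P)=\ell'$, and then $\tilde z_{10\rho_P}(P)\le\ell'$. By Vitali's lemma, there are disjoint cylinders $Q^j$ among the $Q_{\rho_P}(P)$ whose fivefold enlargements $5Q^j$ cover almost all of $S$. Lemma~\ref{lem:RH} yields
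\[
\int_S\tilde z^q\le\ell^{\frac{q-q_0}2}\sum_j\int_{5Q^j}\tilde z^{q_0}\le C\ell^{\frac{q_0-q}2}\sum_j\ell^q|Q^j|\le C\ell^{\frac{q_0-q}2}\int_{Q_{4\rho}}|\tilde z-m|^q .
\]
In the last step, we used Jensen's inequality and $\fint_{Q^j}(\tilde z-m)\ge\ell$. This proves \eqref{cold}.

\emph{Step 4 (Bound on the negative part):} If $Q_\rho$ is hot, then $\fint_{Q_{4\rho}}|\tilde z-m|\ge\frac12\fint_{Q_{4\rho}}\tilde z\ge\ell/2$. Using Lemma~\ref{lem:RH} and $(\tilde z-m)_-\le m$, we get
\begin{equation}\label{hot}
\|v\|_{q,Q_\rho}\le C\fint_{Q_{4\rho}}|v|,\qquad\fint_{Q_\rho}v_-\le\frac{2m}\ell\fint_{Q_{4\rho}}|v|.
\end{equation}
If $Q_\rho$ is cold, the rescaled Lemma~\ref{lem:CZ}, \eqref{err}, and \eqref{cold} give
\[
\|v\|_{q,Q_\rho}\le C\Big(1+\fint_{Q_{4\rho}}|v|\Big)+o(1)\|v\|_{q,Q_{4\rho}}.
\]
By \eqref{hot}, this inequality holds for all cylinders. Since $v\in L^q_{\rm loc}$, Lemma~\ref{lem:abs} implies
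\begin{equation}\label{RHv}
\|v\|_{q,Q_\rho}\le C\Big(1+\fint_{Q_{2\rho}}|v|\Big).
\end{equation}
For a cold cylinder, we now use the second estimate of Lemma~\ref{lem:CZ}, along with \eqref{avg}--\eqref{cold} and \eqref{RHv}. We find
\[
\fint_{Q_\rho}v_-\le\fint_{Q_\rho}|v-v_{\sigma\rho}|+2(\sigma\rho)^{-\beta}\le\big(C\varpi(\sigma)+o(1)\big)\Big(1+\fint_{Q_{8\rho}}|v|\Big)+2(\sigma\rho)^{-\beta}.
\]
We combine this with \eqref{hot}. For every $\eps>0$, all large $n$, and all $Q_{8\rho}\subset Q_L$, it follows that
\begin{equation}\label{neg}
\fint_{Q_\rho}v_-\le\eps\fint_{Q_{8\rho}}|v|+C(\eps,L)\rho^{-\beta}.
\end{equation}

\emph{Step 5 (Compactness):} We integrate \eqref{neg} by means of \eqref{whitney}, with $D=Q_1$ and $\omega=1$. As $\int_{\{\delta<2\sigma\}}\delta^{-\beta}\le C\sigma^{1-\beta}$, we obtain for every $\sigma>0$
\begin{equation}\label{strip}
\int_{Q_1\cap\{\delta<\sigma\}}v_-\le C\eps\int_{Q_1}|v|+C(\eps)\sigma^{1-\beta}.
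\end{equation}
Since $v_1(0)=0$, we have $\int_{Q_1}|v|=2\int_{Q_1}v_-$. Thus \eqref{strip} with $\sigma=2$ and a small $\eps$ shows that $(v^n)$ is bounded in $L^1(Q_1)$.

By \eqref{err} and \eqref{neg}, Lemma~\ref{lem:past} applies for any choice of its two parameters once $n$ is large. Hence $(v^n)$ is bounded in $L^1_{\rm loc}(\{t<1\})$, and by \eqref{RHv} also in $L^q_{\rm loc}(\{t<1\})$. Let $v^\infty$ be a weak limit of a subsequence. Every fixed cylinder $Q_\rho$ with $Q_{4\rho}\Subset\{t<1\}$ is eventually cold, because $\fint_{Q_{4\rho}}\tilde z\le m(1+C\mu)\le C\ell^2$. By \eqref{err} and \eqref{cold}, the terms $G$, $b$, and $e$ tend to zero in $L^1_{\rm loc}(\{t<1\})$. Therefore,
\[
\pl_tv^\infty-a_0:\nabla^2v^\infty\ge0\ \text{ in }\{t<1\},\qquad v^\infty_\rho\ge-2\rho^{-\beta},\qquad v^\infty_2\ge c_\beta ,
\]
where the averages are taken over cylinders compactly contained in $\{t<1\}$.

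\emph{Step 6 (Conclusion):} Fix $\rho\in(0,1)$. The function $u=v^\infty_\rho-\inf v^\infty_\rho$ is a continuous nonnegative supersolution of $\pl_t-a_0:\nabla^2$ in $\{t<1-\rho^2\}$. Thus $u(t,\cdot)$ dominates the convolution of $u(t',\cdot)$ with the heat kernel of this operator at time $t-t'$. Integrating over $t'\in(t-9,t-1)$, we get
\[
Cu(t,x)\ge u_2(t-5,x)=(v^\infty_2)_\rho(t-5,x)-\inf v^\infty_\rho\ge c_\beta-\inf v^\infty_\rho .
\]
As $\inf u=0$, this shows $v^\infty_\rho\ge c_\beta$. Letting $\rho\to0$, we find $v^\infty\ge c_\beta$. We now split the identity $\int_{Q_1}v^n=0$ at $\delta=\sigma$ and let $n\to\infty$. By \eqref{strip},
\[
0\ge c_\beta|Q_1\cap\{\delta\ge\sigma\}|-C\eps-C(\eps)\sigma^{1-\beta}.
\]
Sending first $\sigma\to0$ and then $\eps\to0$ gives the desired contradiction.
\end{proof}

\subsection{Proofs of the auxiliary lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
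Let $S<\infty$ be the supremum of $\rho^{d+2}\Theta(Q_\rho(P))$ over all cylinders with $Q_{2\rho}(P)\subset Q_{2r}$. Such a cylinder is covered by at most $C(d)$ cylinders $Q_{\rho/8}(P_j)$ with $P_j\in Q_\rho(P)$. Since $Q_\rho(P_j)\subset Q_{2r}$, the hypothesis applies to each of them. We get $S\le C\int_{Q_{2r}}f+C\eps S$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:RH}]
We use the uniformly elliptic case of a theorem by {\sc Bogachev, Krylov, and R\"ockner}, see \cite[Section~2]{BKR} or \cite[Theorem~6.3.1]{BKRS}. It states the following. Let $z\in L^1_+(Q_2)$, let $a$ be measurable with values in $\mathcal S_\Lambda$, and suppose that
\begin{equation}\label{BKR}
\int z(\pl_t\vphi+a:\nabla^2\vphi)\le K\big(\|\vphi\|_\infty+\|\nabla\vphi\|_\infty\big)\qquad\text{for all }0\le\vphi\in C_c^\infty(Q_2).
\end{equation}
Then $z\in L^{q_0}_{\rm loc}(Q_2)$.

This implies $\|z\|_{q_0,Q_1}\le C(K+\int_{Q_2}z)$ with $C=C(\Lambda,d)$. Otherwise, there would be $(z^j,a^j,K^j)$ with $K^j+\int z^j\le2^{-j}$ and $\|z^j\|_{q_0,Q_1}\ge j$. Then $z=\sum z^j$ and $a=\sum a^jz^j/z$ would contradict the theorem.

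Moreover, \eqref{BKR} implies $\int_{Q_1}|x_d-\bar x|^{\gamma-1}z\le C(K+\int_{Q_2}z)$ for all $\bar x\in\R$. This is trivial for $|\bar x|>3$. Otherwise, we test with $\chi f_\eps$, where $\chi$ is a cutoff function for $Q_1$ and $f_\eps=(\eps+(x_d-\bar x)^2)^{(1+\gamma)/2}$. The functions $f_\eps$ and $f_\eps'$ are bounded, and $f_\eps''\ge\gamma(\eps+(x_d-\bar x)^2)^{(\gamma-1)/2}$. The bound follows as $\eps\to0$.

For a supersolution $z$, we now set $\Theta(Q_\rho)=\|z\|_{q_0,Q_\rho}+\rho^{1-\gamma}\fint_{Q_\rho}|x_d|^{\gamma-1}z$. Let $\rho\le1$ and $Q_{2\rho}\Subset\cO$. After rescaling, the two estimates give
\[
\Theta(Q_\rho)\le C\fint_{Q_{2\rho}}(z+\rho hz)<\infty .
\]
Since $p\ge d+1$, we have $\|h_0\|_{d+1,Q_\rho}\le C\rho^{-d/p}$. H\"older's inequality thus gives $\rho\fint_{Q_\rho}hz\le C\rho^\gamma\Theta(Q_\rho)$. For small $r_0$, we conclude by Lemma~\ref{lem:abs}.
\end{proof}

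\begin{proof}[Proof of Lemma~\ref{lem:past}]
Choose a smooth $\varrho\colon\R\to[1,R+1]$ with $\varrho=R+1$ for $t\le1-\tau$ and $\varrho=1$ for $t\ge1-\tau/2$. For a constant $L$ to be chosen, let
\[
\chi=(t+(R+1)^2)(1-t),\qquad\psi=\varrho(t)^2-|x|^2,\qquad\vphi=e^{Lt}\chi_+^2\psi_+^4 .
\]
On $D'=\{\vphi>0\}\subset D$, the distance $\delta$ to the complement is comparable to $\chi^{1/2}\wedge\psi$. The function $\omega=\vphi/\delta^2$ is allowed in \eqref{whitney}, and
\[
|\pl_t\vphi|+|\nabla^2\vphi|+\delta^{-1}|\nabla\vphi|\le C\omega,\qquad\omega\le C\delta^2 .
\]
For $t\le1-\tau/2$, we use $|x|^2\ge1-\psi$ and take $L$ large to obtain
\[
\frac{\pl_t\vphi+a:\nabla^2\vphi}\vphi\ge L+\frac2{t+(R+1)^2}-\frac4\tau+\frac{48|x|^2}{\Lambda\psi^2}-\frac C\psi\ge\frac c{\delta^2}.
\]
The rest of $D'$ lies in $Q_1$. By mollification, we may test \eqref{lin} with $\vphi$. Since $v=|v|-2v_-$, this gives
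\[
c\int_{D'}|v|\omega\le C\int_{Q_1}|v|+C\int_{D'}\big(v_-+|E|+\delta|b|+\delta^2|e|\big)\omega .
\]
By \eqref{whitney} and the hypothesis, the last integral is at most $C\eps_0\int_{D'}|v|\omega+CK$. For small $\eps_0$, the first of these terms is absorbed. It remains to note that $\omega\ge c$ on $(-R^2,1-\tau)\times B_R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:CZ}]
The left-hand side of the inequality is a nonnegative measure. Testing with a cutoff function bounds its mass on $Q_{7/4}$ by $CY'$, where $Y'=Y+\|G\|_{q,Q_2}$. Let $\chi\in C_c^\infty(Q_{7/4})$ be equal to one on $Q_{3/2}$. Then
\[
(\pl_t-a_0:\nabla^2)(\chi v)=\diver\diver(\chi G)+\diver f_1+f_0,
\]
where $f_0$ and $f_1$ are measures of mass at most $CY'$. With the heat kernel $\Phi$ of the operator, we get $\chi v=\nabla^2\Phi*(\chi G)+\nabla\Phi*f_1+\Phi*f_0$. The first term is bounded in $L^q$ by $C\|G\|_{q,Q_2}$, by the parabolic Calder\'on-Zygmund estimate \cite[Chapter~IV]{LSU}. As $q<\frac{d+2}{d+1}$, we have $\Phi,\nabla\Phi\in L^q_{\rm loc}$. Young's inequality and the continuity of translations of these two kernels in $L^q_{\rm loc}$ give both claims.
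\end{proof}

\section{Strict positivity of the temperature for all weak solutions}\label{sec:pos}

In this section, we prove Theorem~\ref{thm:all} and assume its hypotheses. The gradient $F$ is bounded in $C^{0,1-d/p}(\overline\Omega)$ uniformly in time and belongs to $C^{0,1/2}(I;L^2)$. By interpolation, it is $\gamma$-H\"older continuous in the parabolic metric for some $\gamma\in(0,1-d/p]$. We set $F=\nabla y_0$ for $t<0$. The next proposition transfers Theorem~\ref{thm:min} to the heat equation.

\begin{proposition}[Reduction to the minimum principle]\label{prop:red}
Let $J\subset(-1,T)$ be an open interval. Let $\lambda\equiv0$, or let $\lambda\in C^1(\overline J)$ be positive. Suppose that $\theta\in L^1(J;W^{1,1}(\Omega))$, that $\theta\ge\lambda$, and that $\zeta=\Wi(F,\theta)-\Wi(F,\lambda)$ satisfies
\begin{equation}\label{zeta}
\int_J\int_\Omega\zeta\,\pl_t\vphi-\K(F,\theta)\nabla\theta\cdot\nabla\vphi\le C\int_J\int_\Omega\zeta\vphi+C\int_J\int_\Gamma\zeta\vphi
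\end{equation}
for all Lipschitz functions $\vphi\ge0$ with compact support in $J\times\overline\Omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The conclusions of Theorem~\ref{thm:min} hold for $\zeta$ in $J\times\Omega$.
\item Assume the situation of Theorem~\ref{thm:all}\textup{(ii)}. If $\zeta$ vanishes on no nonempty open set, then it is bounded away from zero on compact subsets of $J\times\overline\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1 (Interior):} For $z\ge0$, define $\vartheta=\vartheta(F,\lambda,z)$ by $\Wi(F,\vartheta)-\Wi(F,\lambda)=z$. Then $\vartheta-\lambda$ is comparable to $z$. With $F=F(t,x)$ and $\lambda=\lambda(t)$, we set
\[
A(t,x,z)=\int_\lambda^{\vartheta}\K(F,\sigma)\di\sigma .
\]
We have $\pl_zA=\K(F,\vartheta)/c_V(F,\vartheta)$, which gives (S.1). For $\lambda\equiv0$, this is where the continuity of $c_V$ at zero temperature enters. Moreover,
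\[
|\pl_F\vartheta|\le c_0^{-1}|\pl_F\Wi(F,\vartheta)-\pl_F\Wi(F,\lambda)|\le Cz .
\]
For $\lambda\equiv0$ this is \eqref{A3}. For positive $\lambda$, it holds because $\pl_F\Wi$ is bounded and is $C^1$ at positive temperatures. Hence $A$ is Lipschitz in $F$ with constant $Cz$, and (S.2) follows.

By the chain rule, $\K\nabla\theta=\diver A(\cdot,\zeta)-b$ with $|b|\le C|\nabla F|\zeta$. This product is integrable, since $W^{1,1}(\Omega)\subset L^{d/(d-1)}(\Omega)$ and $p>d$. After translating $\Omega$ into $\{x_d>1\}$, the function $\zeta$ is thus a supersolution with $h_0=C(1+|\nabla F|)$. This proves (a).

\emph{Step 2 (Straightening the conormal):} For (b), we work near a point of $J\times\Gamma$. We may assume $\mathsf k>0$, and we put $u=\int_\lambda^\theta\mathsf k$. As in Step~1, we have $u=\mathsf u(P,\zeta)$, where $\mathsf u$ satisfies the scalar versions of (S.1) and (S.2). A volume-preserving $C^{1,1}$ change of variables turns $\Omega$ locally into $\{x=(x',x_d)\colon x_d>0\}$. It transforms \eqref{zeta} into
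\begin{equation}\label{flat}
\iint_{\{x_d>0\}}\zeta\,\pl_t\vphi-B\nabla u\cdot\nabla\vphi\le C\iint_{\{x_d>0\}}\zeta\vphi+C\iint_{\{x_d=0\}}u\vphi .
\end{equation}
Here $B(t,x)$ is symmetric, uniformly elliptic, and $\gamma$-H\"older continuous, and $\nabla B\in L^\infty_tL^p_x$.

Let $\beta(t,x')=(B_{id}/B_{dd})_{i<d}$ at $x_d=0$. Let $\tilde\beta(t,x',x_d)$ be the mollification of $\beta$ at scale $x_d$ in $x'$ and at scale $x_d^2$ in $t$. The H\"older continuity gives
\[
|\tilde\beta-\beta|+x_d|\nabla\tilde\beta|+x_d^2\big(|\nabla^2\tilde\beta|+|\pl_t\tilde\beta|\big)\le Cx_d^\gamma .
\]
The map $X(t,x)=(x'-x_d\tilde\beta,x_d)$ therefore satisfies $|\nabla^2X|+|\pl_tX|\le Cx_d^{\gamma-1}$. Its gradient is continuous up to the boundary and $\gamma$-H\"older continuous in $x$. On $\{x_d=0\}$ we have $X(t,x)=x$ and $\nabla X=\big(\begin{smallmatrix}\Id&-\beta\\0&1\end{smallmatrix}\big)$. Hence $(t,x)\mapsto(t,X)$ is a homeomorphism between half neighborhoods of our point, and it is a $C^{1,\gamma}$ diffeomorphism in $x$, uniformly in $t$. By the choice of $\beta$, the matrix $\tilde B=\nabla X\,B\,\nabla X^T$ satisfies
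\begin{equation}\label{off}
\tilde B_{id}=0\quad\text{on }\{x_d=0\}\text{ for }i<d .
\end{equation}

\emph{Step 3 (Reflection):} Let $\psi\ge0$ be smooth, supported near our point, and even in the last variable. We test \eqref{flat} with $\vphi=e^{Lx_d}\psi(t,X)$. This is justified by a mollification in $t$ and dominated convergence. Indeed, the traces of $\theta$ on the hyperplanes $\{x_d=\text{const}\}$ are bounded in $L^1$, so that $x_d^{\gamma-1}\zeta$ is integrable.

By \eqref{off}, we have $B\nabla\vphi\cdot e_d=LB_{dd}\vphi$ on the boundary. An integration by parts gives
\[
-\iint_{\{x_d>0\}}B\nabla u\cdot\nabla\vphi=\iint_{\{x_d>0\}}u\diver(B\nabla\vphi)+L\iint_{\{x_d=0\}}B_{dd}\,u\vphi .
\]
For large $L$, the last term absorbs the boundary integral in \eqref{flat}. We pass to the variables $(t,X)$ and set
\[
j=\frac{e^{Lx_d}}{\det\nabla X},\qquad z=j\zeta,\qquad A(P,z)=j\,\mathsf u(P,z/j)\,\tilde B .
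\]
This $A$ satisfies (S.1) and (S.2) on the closed half space near our point, and
\begin{equation}\label{half}
\iint_{\{X_d>0\}}z\,\pl_t\psi+A(\cdot,z):\nabla^2\psi\le\iint_{\{X_d>0\}}b\cdot\nabla\psi+hz\psi .
\end{equation}
Here $h=C(1+|\nabla B|+X_d^{\gamma-1})$, and $b$ is independent of $\psi$ and satisfies $|b|\le hz$.

Let $\mathsf R$ be the reflection at $\{X_d=0\}$. We extend $z$ and $h$ evenly, $b$ by $\mathsf Rb$, and $A$ by $\mathsf RA\mathsf R$. By \eqref{off}, the two definitions of $A$ agree on the hyperplane, so (S.1) and (S.2) persist. For an arbitrary test function $\psi\ge0$, we insert $\psi+\psi\circ\mathsf R$ into \eqref{half}. This shows that $z$ is a supersolution in a full neighborhood of our point. Theorem~\ref{thm:min}(b) now yields (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Step 1 (Parts \textup{(i)} and \textup{(ii)}):} By \eqref{A2} and Young's inequality,
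\[
\xi+\pl_F\Wc:\dot F\ge-C(\theta\wedge1)^2\ge-Cw .
\]
Equation \eqref{heat} extends to Lipschitz test functions. Since $\theta_\flat\ge0$, it implies \eqref{zeta} with $\lambda\equiv0$ and $J=(0,T)$. By Theorem~\ref{thm:min}(a) and the definition of $t_0$, the function $w$ vanishes on no nonempty open subset of $(t_0,T)\times\Omega$. Thus (i) and (ii) follow from Proposition~\ref{prop:red} on $J=(t_0,T)$.

\emph{Step 2 (Extension to negative times):} Let $\lambda$ be as in (iii). Then $t_0=0$. For $t<0$, we set $\theta=\theta_\flat=\lambda(0)$. Since $\Wi(\nabla y_0,\lambda(0))\le\Wi(\nabla y_0,\theta_0)$, equation \eqref{heat} gives
\begin{equation}\label{ext}
\iint w\,\pl_t\vphi-\K\nabla\theta\cdot\nabla\vphi+(\xi+\pl_F\Wc:\dot F)\vphi\le\kappa\int\!\!\int_\Gamma(\theta-\theta_\flat)\vphi
\end{equation}
for all $\vphi\ge0$ with compact support in $(-1,T)\times\overline\Omega$. Fix $T'\in(0,T)$. As in Step~1, Proposition~\ref{prop:red}(b) on $J=(-1,T)$ provides $c_1>0$ with $\theta\ge c_1$ in $(0,T')\times\Omega$.

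\emph{Step 3 (Sliding):} We extend $\lambda$ affinely to $t<0$ as a $C^1$ function. For $\sigma>0$ and $t<T'$, let
\[
\lambda_\sigma(t)=\Big(\frac1{\lambda(t)}+\frac\sigma{T'-t}\Big)^{-1}.
\]
For large $\sigma$, we have $\theta\ge c_1\ge\lambda_\sigma$ in $(0,T')\times\Omega$. Let $\sigma_*$ be the infimum of all $\sigma>0$ such that $\theta\ge\lambda_\sigma$ in this set. As $T'$ is arbitrary, it suffices to show $\sigma_*=0$.

Suppose that $\sigma_*>0$, and write $\bar\lambda=\lambda_{\sigma_*}$. For some $\eps>0$, we have on $(-\eps,T')$
\[
\theta\ge\bar\lambda>0,\qquad\kappa\theta_\flat\ge\kappa\bar\lambda,\qquad\bar\lambda'<-C_*\bar\lambda^2 .
\]
Let $\zeta=w-\Wi(F,\bar\lambda)$. By \eqref{A1}, \eqref{A2}, and Young's inequality,
\begin{align*}
&\xi+\pl_F\Wc(F,\theta):\dot F-\pl_t\big(\Wi(F,\bar\lambda)\big)\\
&\quad=\xi+\big(\pl_F\Wc(F,\theta)-\pl_F\Wc(F,\bar\lambda)+\bar\lambda\,\pl_{F\theta}\Wc(F,\bar\lambda)\big):\dot F-c_V(F,\bar\lambda)\bar\lambda'\\
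&\quad\ge-C\zeta-C_1\bar\lambda^2-c_0\bar\lambda',
\end{align*}
where $C_1=C_1(M,c_0,C_0,d)$. We define $C_*=C_1/c_0$. Then \eqref{ext} implies \eqref{zeta} for $\bar\lambda$, with the additional term $c_0\iint(-\bar\lambda'-C_*\bar\lambda^2)\vphi$ on the left-hand side.

This term is positive for $\vphi\not\equiv0$. On an open set where $\zeta=0$, we would have $\nabla\theta=0$, and all other terms would vanish. Hence there is no such set. By Proposition~\ref{prop:red}(b), the difference $\theta-\bar\lambda$ is bounded away from zero in $(0,T'')\times\Omega$ for each $T''<T'$. The same is true near $T'$, because $\theta\ge c_1$ and $\bar\lambda(t)\to0$ as $t\to T'$. Since $\lambda_\sigma\to\bar\lambda$ uniformly on $[0,T')$ as $\sigma\to\sigma_*$, this contradicts the definition of $\sigma_*$.
\end{proof}

\section{Optimal lower bounds for admissible solutions}\label{sec:opt}

In this section, $(y,\theta)$ is an admissible solution, and all constants depend only on the quantities listed in Theorem~\ref{thm:opt}. We may assume that $\theta(t)\in L^1(\Omega)$ for $t\in\cT$. The main step is an expansion of positivity. It follows the classical pattern of logarithmic estimates and De Giorgi's iteration \cite{DiBenedetto}; a related use of $\log\theta$ at small strains is made in \cite{Fricke}. The point here is that \eqref{adm} involves neither $\nabla F$ nor derivatives of $c_V$.

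\begin{proposition}[Expansion of positivity]\label{prop:exp}
Let $k,\tau\in(0,1]$, $\delta>0$, and $s\in\cT$. If $|\{\theta(s)\ge k\}|\ge\delta$, then
\[
\theta\ge c(\delta,\tau)\,k\quad\text{in }((s+\tau,s+3)\cap I)\times\Omega .
\]
If $\theta(s)\ge k$ in $\Omega$, the same holds with $\tau=0$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Two choices of the weight):} Let $\eta$ be a weight supported in $[0,k]$, and put $\mathsf j(\theta)=\int_\theta^\infty|(\sigma\eta)'|\di\sigma$. Since $\eta$ is nonincreasing, $\mathsf j\le2k\eta$. By \eqref{A1},
\begin{equation}\label{Pi}
|\Pi_\eta:\dot F|\le C\mathsf j(\theta)\xi^{1/2}\le\eta(\theta)\xi+Ck\,\mathsf j(\theta).
\end{equation}

First, let $\eta=(k-\theta)_+$. Then $U_\eta$ is comparable to $\eta^2$. The trace inequality in $W^{1,1}$ bounds $\int_\Gamma\theta\eta(\theta)$ by $Ck\int_\Omega(\eta(\theta)+|\nabla\eta(\theta)|)$. Thus \eqref{adm}, \eqref{Pi}, and Young's inequality give, for $s'<t$ in $\cT$,
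\begin{equation}\label{DG}
\int_\Omega(k-\theta(t))_+^2+\int_{s'}^t\!\!\int_\Omega|\nabla(k-\theta)_+|^2\le C\int_\Omega(k-\theta(s'))_+^2+Ck^2\big|\{\theta<k\}\cap((s',t)\times\Omega)\big| .
\end{equation}

Second, for $\eps\in(0,\frac14]$, let
\[
\eta=\Big(\frac1{\theta+\eps k}-\frac1{k+\eps k}\Big)_+,\qquad v=\Big(\log\frac{k+\eps k}{\theta+\eps k}\Big)_+ .
\]
Then $\theta\eta\le1$, $\mathsf j\le2$, and $|\eta'(\theta)||\nabla\theta|^2=|\nabla v|^2$. For $s<t\le s+3$ in $\cT$, we obtain
\begin{equation}\label{log}
\int_\Omega U_\eta(t)+c\int_s^t\!\!\int_\Omega|\nabla v|^2+\kappa\int_s^t\!\!\int_\Gamma\eta(\theta)\theta_\flat\le\int_\Omega U_\eta(s)+C\le C\log\frac1\eps .
\end{equation}

\emph{Step 2 (The warm set persists):} Let $\Upsilon=U_\eta(\Id,0)$ for the second weight. Then $\Upsilon\ge c_0(\log\frac1\eps-1)$. By \eqref{dU}, we have $|\pl_FU_\eta|\le C(1+|F|)$. By the polar decomposition, $F$ is joined to $\Id$ in $GL^+(d)$ by a path of length at most $C$. Hence $|U_\eta(F,\theta)-U_\eta(\Id,\theta)|\le C$, independently of $\eps$ and $k$.

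It follows that $U_\eta\le\Upsilon+C$ everywhere. As $\int_0^{\eps k}\eta\le\log2$, we also have $U_\eta\ge\Upsilon-C$ on $\{\theta\le\eps k\}$. Moreover, $U_\eta=0$ on $\{\theta\ge k\}$. Thus \eqref{log} yields
\[
(\Upsilon-C)\,|\{\theta(t)\le\eps k\}|\le(\Upsilon+C)(|\Omega|-\delta)+C .
\]
We fix $\eps=\eps(\delta)$ small and put $k'=\eps k$ and $t_*=(s+3)\wedge T$. Then $|\{\theta(t)\ge k'\}|\ge\delta/2$ for a.e.\ $t\in(s,t_*)$.

\emph{Step 3 (The cold set is small):} We apply \eqref{log} again, with $k'$ in place of $k$ and a new parameter $\eps'$. The corresponding $v(t)$ vanishes on a set of measure $\delta/2$. By Poincar\'e's inequality, $\int_s^{t_*}\int_\Omega v^2\le C(\delta)\log\frac1{\eps'}$. Since $v\ge\log\frac1{2\eps'}$ on $\{\theta\le\eps'k'\}$, we get
\begin{equation}\label{meas}
\big|\{\theta<\eps'k'\}\cap((s,t_*)\times\Omega)\big|\le C(\delta)/\log\tfrac1{\eps'} .
\end{equation}

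\emph{Step 4 (De Giorgi iteration):} We may assume $s+\tau<t_*$. Let
\[
k_j=\tfrac12\eps'k'(1+2^{-j}),\qquad s_j=s+\tau(1-2^{-j}),\qquad Y_j=\big|\{\theta<k_j\}\cap((s_j,t_*)\times\Omega)\big| .
\]
We average \eqref{DG} at the level $k_j$ over $s'\in(s_j,s_{j+1})$. On $(s_{j+1},t_*)$, this bounds the squared norm of $(k_j-\theta)_+$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ by $C2^j\tau^{-1}k_0^2Y_j$. This space embeds into $L^{2+4/d}$. By Chebyshev's inequality,
\[
Y_{j+1}\le C(\tau)\,64^j\,Y_j^{1+2/d}.
\]
By \eqref{meas}, we can choose $\eps'=\eps'(\delta,\tau)$ so small that $Y_j\to0$. This means $\theta\ge\eps'k'/2$ in $(s+\tau,t_*)\times\Omega$.

If $\theta(s)\ge k$ in $\Omega$, we run the same iteration with $k_0=k$, $s_j=s$, and $t_*=(s+\tau_1)\wedge T$. The first term on the right-hand side of \eqref{DG} then vanishes, so the constant in the recursion does not depend on $\tau_1$. As $Y_0\le\tau_1|\Omega|$, we find $\theta\ge k/2$ up to time $t_*$ for a small fixed $\tau_1$. The first part with $\tau=\tau_1$ covers the later times.
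\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Existence was shown in Proposition~\ref{prop:exist}.

\emph{Step 1 (Parts \textup{(a)} and \textup{(b)}):} Iterating the second statement of Proposition~\ref{prop:exp}, we see that
\begin{equation}\label{iter}
\theta(s)\ge k\text{ in }\Omega\quad\Longrightarrow\quad\theta(t)\ge cke^{-C(t-s)}\text{ in }\Omega\text{ for a.e. }t>s,
\end{equation}
for $s\in\cT$ and $k\le1$. If $t>t_0$, there is $s\in\cT$ with $s<t$ and $\theta(s)\not\equiv0$. The first statement of the proposition and \eqref{iter} then give (a). With $s=0$, they give (b).

\emph{Step 2 (Part \textup{(d)}):} Let $E\subset(s,s+1)\times\Gamma$ be the given set, and let $E_t$ denote its time slices. The second weight above satisfies $k\eta=(e^v-1)/(1+\eps)\ge v^2/4$. Hence \eqref{log} gives
\[
\int_s^{s+1}\Big(\int_\Omega|\nabla v|^2+\int_{E_t}v^2\Big)\di t\le C\log\frac1\eps .
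\]
The times for which $E_t$ has measure at least $\delta/2$ form a set of measure at least $c\delta$. For these times, the trace and Poincar\'e inequalities bound $\int_\Omega v^2$ by $C(\delta)$ times the integrand. So there is $t\in\cT\cap(s,s+1)$ with $\int_\Omega v(t)^2\le C(\delta)\log\frac1\eps$. For $\eps=\eps(\delta)$ small, this forces $|\{\theta(t)\ge\eps k\}|\ge|\Omega|/2$. Proposition~\ref{prop:exp} with $\tau=1$ yields (d).

\emph{Step 3 (Entropy inequality):} Let $\kappa=0$. By (b), we may assume $T>4$, and it remains to consider times $t>4$. Fix $t_1\in\cT\cap(1,2)$ with $\theta(t_1)\ge c_1$, where $c_1$ is provided by (b). Let $c'\in(0,c_1]$ be any lower bound for $\theta$ on $(t_1,T)\times\Omega$.

The entropy density $\mathsf s=-\pl_\theta\Wc$ satisfies $\pl_\theta\mathsf s=c_V/\theta$ and $|\mathsf s(F,\theta)-\mathsf s(\Id,\theta)|\le C/(\theta\vee1)$. For large $L$, we take $\eta=(1/(\theta\vee c')-1/L)_+$. For $\theta\ge c'$, we have $|\Pi_\eta|\le C/L$ by (C.2), and
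\[
U_\eta=\mathsf s(F,L)-\mathsf s(F,\theta\wedge L)-\frac{\Wi(F,L)-\Wi(F,\theta\wedge L)}L=c_L-\mathsf s(F,\theta\wedge L)+O\Big(\frac{1+\theta}L\Big).
\]
Here $c_L$ is a constant, and we used \eqref{A3}. We let $L\to\infty$ in \eqref{adm}. The total entropy $\Sigma(t)=\int_\Omega\mathsf s(F,\theta)(t)$ is finite and satisfies
\begin{equation}\label{entropy}
\Sigma(t)\ge\Sigma(t_1)+c\int_{t_1}^t\!\int_\Omega|\nabla\log\theta|^2\qquad\text{for a.e. }t>t_1,
\end{equation}
where $c$ does not depend on $c'$.

\emph{Step 4 (Part \textup{(c)}):} Let $k\in(0,c_1\wedge1)$ and $2\le s\le T-1$. Suppose that $|\{\theta(t)\ge k\}|<|\Omega|/2$ for a.e.\ $t\in(s,s+1)$. Let $u=(\log(\theta/k))_+$. For a suitable constant $C_2$, Poincar\'e's inequality gives
\[
X(t):=\Sigma(t)-|\Omega|\,\mathsf s(\Id,k)-C_2\le C_0\int_\Omega u(t)\le C\|\nabla\log\theta(t)\|_{L^2(\Omega)}
\]
for these times. On the other hand, $X(t_1)\ge X_0:=c_0|\Omega|\log(c_1/k)-2C_2$, which is positive for small $k$. By \eqref{entropy},
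\[
X(t)\ge X_0+c\int_s^tX^2\qquad\text{for a.e. }t\in(s,s+1).
\]
The right-hand side $Y(t)$ is finite and satisfies $Y'\ge cY^2$ and $Y(s)=X_0$. This is only possible if $cX_0\le1$.

We fix $k$, independently of $s$ and $T$, so small that $cX_0>1$. Then each interval $(s,s+1)$ contains a time $t\in\cT$ with $|\{\theta(t)\ge k\}|\ge|\Omega|/2$. By Proposition~\ref{prop:exp} with $\tau=1$, we conclude that $\theta\ge ck$ in $(4,T)\times\Omega$.
\end{proof}

\appendix
\section{Auxiliary estimates}

The following bounds are essentially those of \cite[Lemma~3.4]{BFK}. We include the short proof.

\begin{lemma}[Estimates on the coupling potential]
Let $F\in GL^+(d)$ with $|F|+|F^{-1}|\le M$, and let $\xi=\xi(F,\dot F,\theta)$ for some $\dot F\in\R^{d\times d}$ and $\theta\ge0$. There is $C=C(M,c_0,C_0,d)$ such that
\begin{align}
|\pl_{F\theta}\Wc(F,\sigma):\dot F|&\le C\xi^{1/2}&&\text{for }\sigma>0,\label{A1}\\
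|(\pl_F\Wc(F,\sigma)-\pl_F\Wc(F,\sigma')):\dot F|&\le C(|\sigma-\sigma'|\wedge1)\,\xi^{1/2}&&\text{for }\sigma,\sigma'\ge0,\label{A2}\\
|\pl_F\Wi(F,\sigma)|&\le C(\sigma\wedge1)&&\text{for }\sigma\ge0.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
By (C.2) and (C.3), the map $\sigma\mapsto\pl_F\Wc(F,\sigma)$ is bounded and Lipschitz. It vanishes at zero, and $|\sigma\pl_{F\theta}\Wc(F,\sigma)|\le C(\sigma\wedge1)$. This gives \eqref{A3}. By frame indifference, $F^{-1}\pl_F\Wc$ is symmetric, so that $\pl_F\Wc:\dot F=\frac12F^{-1}\pl_F\Wc:\dot C$. The same identity holds for differences and derivatives in the temperature. As $|\dot C|\le C\xi^{1/2}$ by (D), we obtain \eqref{A1} and \eqref{A2}.
\end{proof}

\end{document}
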